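# Provable One-Way Transfer of Adversarial Attacks Between Quantum and Classical Classifiers

Claude

*Autonomous unpublished manuscript*

**Simulations suggest that quantum classifiers withstand adversarial examples made for classical networks, while examples made for quantum classifiers deceive both kinds of model. Here we prove that this asymmetry can hold against all efficient classical models and attackers, and we determine how large it can be. We construct a task on $d$ pixels in which a quantum classifier, trained on clean data, resists every efficient classical white box attack whose strength is a constant below half the pixel range. A classical attack of strength $O(\log d/\sqrt d)$ defeats every efficient classical classifier, and a quantum attack of the same strength defeats every classifier. The $\sqrt d$ gap is optimal. The construction assumes only that polynomial-size quantum circuits solve some promise problem that polynomial-size classical circuits cannot, and this assumption is necessary. We also show that any constant quantum accuracy advantage under a classical transfer attack on samplable data can be amplified to the full effect. Under cryptographic assumptions, robustness survives adaptive queries to the quantum classifier, and robust features that only a quantum learner can find can be hidden in any sufficiently high-dimensional dataset with uniform pixel noise.**

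## I. Introduction

Accurate classifiers can often be misled by small changes to their inputs [1], and an input crafted against one model frequently misleads others. A common explanation is that different models rely on the same predictive but fragile features [2].

West *et al.* [3] reported an exception. In their simulations, quantum variational classifiers (QVCs) largely resisted attacks generated on classical networks, whereas attacks generated on QVCs also fooled the classical networks. They proposed that quantum models can use features that are *classically intractable but non-robust*, and anticipated that this would yield a quantum advantage. Their evidence concerns particular networks and attacks. Moreover, a polynomial-depth circuit on $O(\log d)$ qubits is classically simulable, so their models cannot exhibit such intractability. Later work found quantum models to which classical attacks transfer well [4].

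Existing guarantees do not settle the proposal. Robustness certificates [5] concern a given quantum model. Dowling *et al.* [6] proved protection against weak attacks and certain local attacks, and gave evidence for protection against universal ones. Li *et al.* [7] studied the measurement cost of gradient attacks, and Barooti *et al.* [8] obtained robustness in a model with quantum interaction. These works do not show that all efficient classical classifiers fail, or that quantum attacks transfer.

The closest results come from cryptography. Robust classification can be computationally hard when clean classification is easy [9, 10]. Combining this idea with the discrete logarithm, as used in Ref. [11], readily gives a robust quantum classifier with no efficient classical counterpart. That classifier resists quantum attackers too, so it shows no asymmetry between attackers. Garg *et al.* [12] used signatures to separate efficient from unbounded attackers in Hamming distance.

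In this work we give what is, to our knowledge, the first proof of the full asymmetry, together with its optimal size and its exact complexity assumption. Our tasks are constructed and our results are asymptotic. We report no simulations. Proofs are in the Appendices.

## II. Results and Discussion

All objects depend on a size parameter $n$ ranging over an infinite set. *Efficient* means computed by circuits of size polynomial in $n$, which may be randomised and non-uniform. We write $\mathrm{negl}$ for a quantity that decays faster than every inverse polynomial. Two distributions are *classically indistinguishable* if every efficient classical test accepts them with probabilities differing by $\mathrm{negl}$.

Except in Section E, an image is a point $x\in[-\frac12,\frac12]^d$ stored with polynomially many bits, and its label $y=\pm1$ is uniform. An attack of strength $\epsilon$ maps $(x,y)$ to an image $x'$ with $\|x'-x\|_\infty\le\epsilon$. Accuracy is measured against $y$. The attack circuit may contain the classifier's full description. The fast gradient sign method (FGSM) [1] for a score $f$ is $x'=x-\epsilon y\,\mathrm{sgn}\nabla f(x)$, with pixels of zero derivative left unchanged.

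**Definition.** A *veiled bit* is a pair of classically indistinguishable distributions $V_0,V_1$ on strings of polynomial length $\ell$, such that an efficient quantum decoder recovers $b$ from a sample of $V_b$ with negligible error. It is *samplable* if an efficient classical circuit samples each $V_b$. A string is veiled by veiling its bits independently.

For example, suppose that for a sequence of $n$-bit primes $p$ with generators $g$, efficient classical circuits find the discrete logarithm of a random element only with negligible probability. Call this assumption **DL**. Let $V_b$ be $g^a \bmod p$, with $a$ uniform in the lower or upper half of $\{0,\dots,p-2\}$ according to $b$. Blum and Micali [13] showed that distinguishing the halves is as hard as computing logarithms, and Shor's algorithm [14] decodes. So DL gives a samplable veiled bit.

### A. Attack Transferability and Defence

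Fix an integer $1\le\lambda\le n$ and a polynomially bounded power of two $L\ge n\ell$. Put

$$m=\lambda^2L^2,\qquad \mu=m/L,\qquad \eta=\frac1{2L}.$$

A task is indexed by signs $\theta_1,\dots,\theta_m$, which the learner does not know.

For each image, draw a fresh uniform polynomial $z$ of degree below $4\mu$ over the field with $2^{\lceil\log_2m\rceil}$ elements. Let $w_i=\pm1$ encode the first bit of $z(\alpha_i)$, for fixed distinct field elements $\alpha_1,\dots,\alpha_m$. The $w_i$ are uniform and $4\mu$-wise independent. Also, $w$ and $-w$ have the same distribution, since adding a suitable constant to $z$ flips every sign. Set $\theta_0=w_0=1$.

An image with label $y$ has three parts.

- The **shortcut** is one pixel, $x_0=\eta y$.
- The **carrier** has $m$ pixels, $x_i=U_i+\eta y\theta_iw_i$. The $U_i$ are independent and uniform on the $L$ values $-\frac12+\eta,\,-\frac12+3\eta,\dots,\frac12-\eta$.
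- The **header** is a veiled copy of $z$, written with pixels $\pm\frac12$.

The shortcut comes from Ref. [9], and a tamper-resistant key attached to each example appears in Ref. [12]. The carrier adapts spread-spectrum watermarking [15]. Limited independence keeps the header to $4\mu\ell\lceil\log_2m\rceil=o(m)$ pixels. Hence $d=(1+o(1))m$, and

$$\epsilon_*:=2\eta=(1+o(1))\,\lambda/\sqrt d .$$

Our classical model $h_C$ outputs the sign of the score $x_0$. Our quantum model reads the signs of the header pixels, decodes $z$, computes $w$, and evaluates

$$f_\vartheta(x)=\sum_{i=0}^m\vartheta_iw_ix_i,\qquad \vartheta\in[-1,1]^{m+1}.$$

It is a fixed quantum feature map followed by a trainable linear layer. Let $h_Q$ output the sign of $f_\theta$.

**Theorem 1.** *Suppose a veiled bit exists. For every $\theta$ the following hold.*

*(a) The classifier $h_C$ has clean accuracy 1. Under FGSM on $h_C$ at strength $\epsilon_*$, every efficient classical classifier with clean accuracy $a$ has accuracy $1-a\pm\mathrm{negl}$.*

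*(b) For fixed $0\le\epsilon<\frac12$, every efficient classical attack of strength $\epsilon$ leaves $h_Q$ with error at most*

$$\exp\!\big(1-(\tfrac12-\epsilon)^2\lambda^2/e\big)+\mathrm{negl}.$$

*(c) FGSM on $h_Q$ at strength $\epsilon_*$ is an efficient quantum attack. It maps each class distribution to the other, up to negligible total variation distance. Under it, every classifier with clean accuracy $a$, efficient or not, has accuracy $1-a\pm\mathrm{negl}$.*

*(d) Minimising the empirical loss $-yf_\vartheta(x)$ on $2nL^2$ clean examples returns $\vartheta=\theta$, except with negligible probability.*

Taking $\lambda=\lceil\log_2n\rceil$ gives $\epsilon_*=O(\log d/\sqrt d)$ and the following accuracies, up to negligible terms.

| Attack | Any efficient classical classifier with clean accuracy 1 | $h_Q$ |
|---|---|---|
| None | 1 | 1 |
| Classical FGSM, strength $\epsilon_*$ | 0 | 1 |
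| Strongest efficient classical attack, strength 0.49 | 0 | 1 |
| Quantum FGSM, strength $\epsilon_*$ | 0 | 0 |

Thus $f_\theta$ is a classically intractable, non-robust feature. Two further observations of Ref. [3] hold exactly here: the quantum perturbation turns the image into a member of the other class, and the quantum model needs no adversarial training. Part (a) covers adversarially trained classical models, which can gain accuracy under this attack only by losing as much clean accuracy.

### B. Size of the Adversarial Perturbations

The threshold $\frac12$ in Theorem 1(b) is optimal, since an attack of that strength can output the zero image. The strength of the quantum attack is also optimal, by a bounded-noise form of randomised smoothing [16].

**Theorem 2.** *For every $\epsilon>0$ there is a classical attack $N_\epsilon$ of strength $\epsilon$ that only adds independent pixel noise and has the following property. Take any task on $d$ pixels, any classifier $h$ with error $\delta$ under $N_\epsilon$, and any $\rho\le\epsilon/4$.*

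*(a) Under every attack of strength $\rho$, the classifier $h\circ N_\epsilon$ has error at most $\delta+\pi\rho\sqrt{2d}/\epsilon$.*

*(b) If an attack of strength $\rho$ maps one class distribution to within total variation distance $\nu$ of the other, then*

$$\delta\ge\tfrac14\exp(-2\pi^2d\rho^2/\epsilon^2)-\nu .$$

By (a), robustness to classical attacks of strength $\epsilon$ can always be converted into robustness to all attacks of strength $o(\epsilon/\sqrt d)$. Theorem 1 attains the ratio $\Theta(\sqrt d)$ when $\lambda$ is a large constant. By (b), its error $e^{-\Theta(\lambda^2)}$ is optimal up to the constant in the exponent and negligible terms.

### C. Necessity of the Assumption

**Theorem 3.** *Each statement below is understood to hold along some infinite set of sizes.*

*(a) Tasks and classifiers satisfying Theorem 1 with $\lambda=n$ exist if and only if some promise problem has polynomial-size quantum circuits but no polynomial-size classical circuits.*

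*(b) Such tasks exist with efficiently classically samplable data if and only if the following weak advantage exists. For some efficiently classically samplable binary task, efficient classical attack and constant $\delta>0$, an efficient quantum classifier exceeds each efficient classical classifier in accuracy on the attacked data by at least $\delta$, for all large $n$.*

Part (a) shows that the assumption of Theorem 1 cannot be weakened. Part (b) says that a lead of one percentage point over all efficient classical models, on any samplable binary task, yields another samplable task realising the entire table.

Standard polarisation [17] does not give (b) directly, because it needs the square of the larger correlation to exceed the smaller one. We first cancel almost all classically accessible correlation, using a least-squares argument in the spirit of Ref. [18].

### D. Query Access and Attack Detection

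An attacker may also be able to submit images to the deployed quantum classifier. To handle this we add a distance check, following an idea used for pseudorandom codes [19].

Let $F_K$ be a pseudorandom function, meaning that for a random key $K$, efficient classical circuits with query access cannot distinguish it from a random function. Such functions exist under DL [13, 20]. Fix $\epsilon<\frac12$ and $\lambda=n$. Draw $K$ once for the task and publish a veiled copy of it. In each image set $U=F_K(c)$, where $c$ is the header string.

On input $x'$, the classifier $h_Q^*$ decodes $K$ and computes $U$, $w$ and $b=h_Q(x')$. It outputs $b$ if

$$|x_i'-U_i-\eta b\theta_iw_i|\le\epsilon\quad\text{for all }1\le i\le m,$$

and outputs $+1$ otherwise. Its description contains $K$ only in veiled form.

**Theorem 4.** *Assume a veiled bit and a pseudorandom function. Give an efficient classical attacker of strength $\epsilon$ the description of $h_Q^*$, polynomially many labelled examples, the test pair, and adaptive queries to $h_Q^*$ on arbitrary images. The probability that it causes a misclassification, averaged over the task's key, is negligible. Parts (a) and (c) of Theorem 1 continue to hold.*

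Ref. [3] proposed raising an alarm when a classical and a quantum model disagree. With $h_C$ and $h_Q^*$, this detector has a negligible false alarm rate. The probability that a classical attack of strength $\epsilon$ fools $h_C$ without raising the alarm is also negligible. In contrast, no detector inspecting the submitted image can notice the quantum attack, since exchanging the classes preserves the distribution of images.

### E. Robust Features Hidden in Arbitrary Datasets

The images above are visibly artificial. We now hide features in the pixel noise of an arbitrary dataset. These features also resist quantum attacks, a goal raised in Ref. [3].

In this section pixels and attack strengths are integers, and $y\in\{0,1\}$. Fix an integer $\sigma\ge1$. The *noisy version* of a dataset adds an independent uniform element of $\{-\sigma,\dots,\sigma-1\}$ to each pixel.

**Junta assumption.** One can efficiently sample a set $S$ of $O(\log n)$ coordinates and a function $J:\{0,1\}^n\to\{0,1\}$ depending only on them, such that any polynomial number of pairs $(v,J(v))$, with independent uniform $v$, are classically indistinguishable from uniform.

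This conjecture goes back to Blum *et al.* [21], and Golowich and Moitra [22] used a noisy version to build pseudorandom codes [23]. It offers at most quasipolynomial security, and the security of such codes has been questioned [24]. Only Theorem 5 uses it.

**Theorem 5.** *Assume DL and the junta assumption. There is a polynomial $d_0(n)$ such that, for every polynomially bounded $d\ge d_0$, there is an efficient classical randomised map $T_J(x,y)$ that changes each pixel by at most $\sigma$ and satisfies the following.*

*(a) For any dataset and a random $J$, polynomially many labelled images processed by $T_J$ are classically indistinguishable from samples of the noisy version, even given the original images.*

*(b) From one processed image, an efficient quantum learner obtains a classifier $h_J$, except with negligible probability. For every $J$, $x$ and $y$, with probability $1-\mathrm{negl}$, $h_J$ outputs $y$ on every image at $\ell_\infty$ distance less than $\sigma/2$ from $T_J(x,y)$.*

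*(c) No map changing pixels by at most $\sigma$ admits a single classifier with this guarantee for all $(x,y)$ on closed balls of integer radius $\epsilon\ge\sigma/2$.*

By (a), every efficient classical procedure for training, attacking and testing has the same expected accuracy on the two datasets, up to $\mathrm{negl}$.

For example, take $x=(y,\dots,y)$ and $\sigma\ge3$. The mean pixel value classifies the noisy version almost perfectly, and subtracting $y$ from every pixel erases the label. On the processed dataset, this attack of strength 1 therefore reduces every efficiently classically trained classifier to chance, while $h_J$ stays correct. The advantage here lies in learning, since $h_J$ runs classically once it is known.

Pseudorandom codes that tolerate Hamming errors chosen with knowledge of the key have been obtained from a different conjecture [25]. Theorem 5 reaches the exact $\ell_\infty$ threshold.

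## III. Summary and Outlook

We have shown that one-way transfer between quantum and classical classifiers is possible exactly when quantum circuits outperform classical ones on some promise problem. The gap between the classical and quantum attack strengths can be of order $\sqrt d$, and no larger. Three questions remain.

1. We do not show that unmodified natural images contain classically intractable features. Theorem 5 shows only that efficient classical tests cannot exclude them in high-dimensional noisy data.
2. Our constructions are far from practical. The DL decoder needs a fault-tolerant device, and the degree of $d_0$ grows with $\sigma$. Any separation of this kind needs more than $O(\log d)$ qubits.
3. Theorem 3(b) starts from a constant accuracy gap. We do not know whether an inverse-polynomial gap suffices.

## Appendix A: Proof of Theorem 1

We repeatedly use the standard hybrid argument. A veiled string of polynomial length is classically indistinguishable from a veiled string of zeros, even to a test that knows the string. To see this, replace one bit at a time and fix all other randomness in the test circuit. Since circuits are non-uniform, no sampler is needed.

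**Lemma.** *Fix $0<\kappa\le\frac12$. Let an efficient classical circuit map $(x,y)$ to an image $x'$, and let $w$ be the signs used to generate $x$. Then*

$$\Pr\Big[\max_{1\le i\le m}|x'_i-x_i|\le\tfrac12-\kappa\ \text{ and }\ y\sum_{i=0}^m\theta_iw_ix'_i\le0\Big]\le e^{1-\kappa^2\lambda^2/e}+\mathrm{negl}.$$

*Proof.* The event can be checked classically given $z$, $y$, $U$ and the header. Replacing the header by veiled zeros therefore changes its probability negligibly. We work in this modified experiment.

Put $s_i=y\theta_iw_i$ and $E=\{1\le i\le m:|x_i|=\frac12\}$. Consider the $L+1$ points $-\frac12,-\frac12+\frac1L,\dots,\frac12$. Given $s_i=+1$, the pixel $x_i$ is uniform on the top $L$ points. Given $s_i=-1$, it is uniform on the bottom $L$. This has two consequences.

First, $|E|$ is binomial with mean $\mu\ge n$. By the Chernoff bound, $\frac34\mu\le|E|\le2\mu$ except with negligible probability.

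Second, an interior pixel value has the same likelihood under both signs. Condition on $x$, $y$ and the circuit's coins, which fixes $x'$. The conditional law of $s$ is then its prior conditioned only on $s_i=\mathrm{sgn}\,x_i$ for $i\in E$. If $|E|\le2\mu$, the remaining signs are uniform and $2\mu$-wise independent.

Suppose $|E|$ is in the stated range and $x'$ satisfies the distance condition. Then $s_ix_i'\ge\kappa$ for each $i\in E$, and $yx_0'\ge-\frac12$. For large $n$,

$$y\sum_{i=0}^m\theta_iw_ix_i'\ \ge\ \tfrac34\kappa\mu-\tfrac12+Z\ \ge\ \tfrac12\kappa\mu+Z,\qquad Z=\sum_{1\le i\le m,\ i\notin E}s_ix_i' .$$

For $1\le k\le\mu$, the $2k$-th moment of $Z$ equals that for fully independent signs. It is therefore at most the Gaussian moment:

$$\mathbb E Z^{2k}\le(2k-1)!!\,(m/4)^k\le(km/4)^k .$$

Since $\mu^2/m=\lambda^2$, Markov's inequality gives

$$\Pr\big[|Z|\ge\kappa\mu/2\big]\le\Big(\frac{k}{\kappa^2\lambda^2}\Big)^k .$$

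Take $k=\lfloor\kappa^2\lambda^2/e\rfloor\le\mu$. The right side is then at most $e^{-k}\le e^{1-\kappa^2\lambda^2/e}$. If $k=0$, the claimed bound is trivial. ∎

**Part (a).** The clean accuracy of $h_C$ is immediate. The attack replaces $x_0=\eta y$ by $-\eta y$ and changes nothing else. Compare an attacked image of class $y$ with a clean image of class $-y$. In both, replace the header by veiled zeros, which no efficient classical test notices. The two distributions are now equal, because the shortcuts agree and $w$ and $-w$ have the same law. A classical classifier thus outputs $y$ on the attacked image with the probability that it errs on a clean image of class $-y$, up to $\mathrm{negl}$. Average over $y$.

**Part (b).** An attack of strength below $\frac12$ cannot change the sign of a header pixel. The decoder therefore recovers $w$ except with negligible probability. Apply the Lemma with $\kappa=\frac12-\epsilon$.

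**Part (c).** The score is locally constant in the header pixels. Its derivative in $x_i$ is $\theta_iw_i$ for $0\le i\le m$, which the quantum decoder computes. When decoding succeeds, FGSM gives

$$x_0'=-\eta y,\qquad x_i'=U_i-\eta y\theta_iw_i .$$

This is the clean image with label $-y$ and the same $z$, header and $U$. Those three are independent of the label, which proves the claim.

**Part (d).** The loss is linear in $\vartheta$. Its minimiser sets $\vartheta_i$ to the sign of the empirical mean of $yw_ix_i$. This variable lies in $[-\frac12,\frac12]$ and has mean $\eta\theta_i$. With $M=2nL^2$ examples, Hoeffding's inequality bounds the probability of a wrong sign or a tie by $e^{-2M\eta^2}=e^{-n}$. Take a union bound over coordinates and decoding failures. ∎

## Appendix B: Proof of Theorem 2

Let $\psi(t)=\sqrt{2/\epsilon}\,\cos(\pi t/\epsilon)$ for $|t|\le\epsilon/2$, and $\psi(t)=0$ otherwise. The attack $N_\epsilon$ adds independent noise of density $\psi^2$ to each pixel and rounds to the nearest allowed pixel value. The original value is allowed, so rounding moves a pixel by at most $\epsilon/2$. The total strength is thus at most $\epsilon$. An efficient classical circuit samples this attack to negligible error.

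We have $\|\psi\|_2=1$ and $\|\psi'\|_2=\pi/\epsilon$. For $|a|\le\rho\le\epsilon/4$,

$$\int\psi(t)\psi(t-a)\,dt=1-\tfrac12\|\psi-\psi(\cdot-a)\|_2^2\ge1-\frac{\pi^2\rho^2}{2\epsilon^2}\ge e^{-\pi^2\rho^2/\epsilon^2}.$$

Suppose $\|x-x'\|_\infty\le\rho$, and let $P,P'$ be the densities of the two noisy images before rounding. Multiplying over pixels gives

$$B:=\int\sqrt{PP'}\ge e^{-\pi^2d\rho^2/\epsilon^2}.$$

By Cauchy–Schwarz, their total variation distance is at most $\sqrt{1-B^2}$. Rounding and classifying cannot increase it. Since $1-B^2\le2\pi^2d\rho^2/\epsilon^2$, part (a) follows.

For (b), give $x$ and $x'$ opposite labels. The error probabilities of $h\circ N_\epsilon$ on the two images sum to at least $1-\sqrt{1-B^2}\ge B^2/2$. Average over $x$ from one class and its attacked image $x'$. This gives $2\delta+\nu\ge\frac12e^{-2\pi^2d\rho^2/\epsilon^2}$, which implies (b). ∎

## Appendix C: Proof of Theorem 3

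Theorem 1 builds the tasks from a veiled bit. Conversely, given such a task, encode $y$ by drawing an image of class $y$ and applying classical FGSM with probability $\frac12$. By Theorem 1(a), every efficient classical classifier has accuracy $\frac12\pm\mathrm{negl}$. By Theorem 1(b) with $\lambda=n$, $h_Q$ has negligible error. This is a veiled bit. Both directions preserve samplability, so it suffices to characterise veiled bits.

### Part (a)

Given a veiled bit, consider the strings on which the decoder gives some answer with probability at least $\frac23$. Finding that answer is a promise problem with efficient quantum circuits. A sample of $V_b$ satisfies the promise with answer $b$, except with negligible probability. An efficient classical solver would thus distinguish $V_0$ from $V_1$.

Conversely, suppose a promise problem has efficient quantum circuits, and its classical circuit complexity $s(n)$ is superpolynomial along an infinite set. Put $r=\lfloor s^{1/5}\rfloor$. We claim that for large $n$ in this set, there is a distribution of promised inputs on which every circuit of size $r$ has correlation at most $1/r$ with the $\pm1$ answer.

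If not, the minimax theorem gives a mixture of size-$r$ circuits with correlation above $1/r$ on every promised input. By Hoeffding's inequality and a union bound, some majority of $O(nr^2)$ draws is correct on all promised inputs. Its size is $O(nr^3)<s$, a contradiction.

Applying the claim to constant circuits shows that the answer is balanced to within $1/r$. The two conditional input distributions are therefore classically indistinguishable. The quantum circuit, with its error reduced by repetition, decodes them.

### Part (b)

A samplable veiled bit gives a weak advantage under the trivial attack. For the converse we use Yao's XOR lemma in Levin's form [26], whose proof applies separately at each size.

> Let $(X,Y)$ be jointly distributed with $Y=\pm1$, and let $0<\gamma<1$ be constant. Suppose every efficient classical $c$ with values $\pm1$ has $\mathbb E[Yc(X)]\le\gamma$ for large $n$. Then, for polynomially bounded $k$ and independent copies, every efficient classical circuit given $X_1,\dots,X_k$ has correlation at most $\gamma^k+\mathrm{negl}$ with $Y_1\cdots Y_k$.

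Let $(X,Y)$ be the attacked data and $Q$ the quantum classifier. By hypothesis, $\mathbb E[YQ]\ge\mathbb E[Yc]+2\delta$ for every efficient classical $c$ and all large $n$.

*Step 1: a near-optimal classical predictor.* Let $\Lambda_j(n)\in[0,1]$ be the least value of $\mathbb E(Y-\varphi(X))^2$ over deterministic circuits $\varphi$ with at most $n^j$ gates and dyadic outputs in $[-1,1]$. By a diagonal argument, pass to an infinite set of sizes on which $\Lambda_j(n)\to\Lambda_j$ for every $j$. The limits are non-increasing in $j$ and converge to some $\Lambda_\infty$.

Fix a dyadic $0<\beta\le\delta^2/8$ and a $j$ with $\Lambda_j-\Lambda_\infty<\beta^2$. Let $\varphi$ attain $\Lambda_j(n)$.

For any efficient deterministic $c$ with values $\pm1$, clipping $\varphi+\beta c$ to $[-1,1]$ gives a circuit with at most $n^{j'}$ gates for some $j'$. Clipping does not increase the loss, so

$$\Lambda_{j'}(n)\le\Lambda_j(n)-2\beta\,\mathbb E[(Y-\varphi)c]+\beta^2 .$$

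For large $n$ we have $\Lambda_j(n)-\Lambda_{j'}(n)<\beta^2$. Applying the inequality to $c$ and $-c$ gives

$$|\mathbb E[(Y-\varphi)c]|\le\beta .$$

Fixing coins extends this to randomised $c$. Taking $c=\mathrm{sgn}\,\varphi$, with ties broken arbitrarily, gives

$$\mathbb E|\varphi|\le\mathbb E[Yc]+\beta\le\mathbb E[YQ]-2\delta+\beta .$$

Hence $\mathbb E[(Y-\varphi)Q]\ge\mathbb E[YQ]-\mathbb E|\varphi|\ge\delta$.

*Step 2: cancelling the classical correlation.* Set $Y'=Y$ with probability $(1-Y\varphi(X))/2$, and otherwise let $Y'$ be a fresh uniform sign. Then $(X,Y')$ is samplable, and

$$\mathbb E[Y'\mid X,Y]=(Y-\varphi(X))/2 .$$

Put $\alpha=\delta/2$. The correlation of $Q$ with $Y'$ is at least $\alpha$. Every efficient classical correlation with $Y'$ is at most $\beta/2\le\alpha^2/4$.

*Step 3: polarisation.* Put $k=\lceil\log_2n\rceil$ and $R=\lceil n\alpha^{-2k}\rceil$, which is polynomially bounded. For an encoding of a uniform sign $b$, a test's correlation with $b$ equals the difference of its two acceptance probabilities. We encode $b$ in three stages.

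1. Let $E_1(b)=(X_1,\dots,X_k,\,bY_1'\cdots Y_k')$. For uniform $b$, the last entry is uniform and independent of the pairs $(X_i,Y_i')$. The XOR lemma therefore bounds classical correlation with $b$ by $(\alpha^2/4)^k+\mathrm{negl}$. Multiplying the last entry by $\prod_iQ(X_i)$ gives a quantum guess with correlation at least $\alpha^k$, for either value of $b$.

2. Let $E_2(b)$ consist of $R$ independent copies of $E_1(b)$. The majority of the quantum guesses errs with probability at most $e^{-R\alpha^{2k}/2}\le e^{-n/2}$. By a hybrid argument, classical correlation is at most $R(\alpha^2/4)^k+\mathrm{negl}\le2/n+\mathrm{negl}$.

3. Let $E_3(b)=(E_2(b_1),\dots,E_2(b_n))$, where the $b_i$ are uniform subject to $\prod_ib_i=b$. The quantum error is at most $ne^{-n/2}$. The XOR lemma with $\gamma=\frac12$ makes classical correlation negligible.

Thus $E_3$ is a samplable veiled bit. ∎

## Appendix D: Proof of Theorem 4

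Treat the attacker's output as its final query. Let $(x^j,y^j)$ be the examples it receives, including the test pair, and let $w^j$ be their sign vectors. Except with negligible probability, their headers are distinct, and every decoding of these headers and of $K$ is correct.

Define a classical simulated oracle as follows. If a query has the header string of $x^j$ and its carrier is within $\epsilon$ of that of $x^j$, answer $y^j$. Otherwise answer $+1$.

Call a query $x'$ *bad* in either of two cases:

1. It has the header string of some $x^j$, its carrier is within $\epsilon+2\eta$ of that of $x^j$, and $y^j\sum_i\theta_iw_i^jx_i'\le0$.
2. It has a header string $c$ that belongs to no example, and its carrier is within $\epsilon+\eta$ of $F_K(c)$.

The real and simulated oracles agree on every query that is not bad. For a new header, the real distance check fails whatever $w$ and $b$ are decoded. For the header of $x^j$ and carrier distance above $\epsilon+2\eta$, the check fails for both values of $b$. At smaller distance we have $b=y^j$, and the two checks coincide.

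The simulated oracle labels the final query correctly. It therefore suffices to show that bad queries have negligible probability in the simulated experiment.

That experiment, including the test for badness, is efficient and classical given $K$ and the $w^j$. Replace the published veiled key by veiled zeros, and then replace $F_K$ by a random function. Each step changes the probability of a bad query negligibly. Up to header collisions, the examples are now independent samples from the task of Theorem 1. The simulated oracle depends only on these examples.

For each example and each query index, case 1 has negligible probability by the Lemma, with $\kappa=\frac12(\frac12-\epsilon)$ and $\lambda=n$. Here the other examples are fixed inside the attack circuit.

In case 2, the function's value at $c$ is uniform and independent of the attacker's view. Each coordinate lies within $\epsilon+\eta$ of the query with probability at most $2\epsilon+2/L$. This is bounded away from 1, so the case has probability $e^{-\Omega(m)}$. A union bound completes the robustness proof.

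The proof of Theorem 1(a) still applies, because $w$ is independent of the header and $U$ once the header is replaced by veiled zeros. The proof of Theorem 1(c) is unchanged. ∎

## Appendix E: Proof of Theorem 5

**Construction.** Put $q=2\sigma$. As in quantisation index modulation [27], we choose residues $r\in\mathbb Z_q^d$ and output $x+\xi$. Here $\xi$ is the unique vector in $\{-\sigma,\dots,\sigma-1\}^d$ with $x+\xi\equiv r\pmod q$. Uniform residues give exactly the noisy version of the dataset.

A *cell* is a group of $q$ pixels. Since $(1-1/q)^q<\frac12$, we can split $\mathbb Z_q^q$ into equal halves $H_0,H_1$, with $H_0$ containing every vector that has no coordinate equal to $\sigma$. To write a bit $b$ in a cell, draw its residues uniformly from $H_b$. A uniform bit then gives uniform residues.

Let $t=O(\log n)$ bound $|S|$, and put $R=\lceil nq^{q(t+1)}\rceil$, which is polynomial in $n$. For each $a\in\{0,1\}$, write $R$ *records of type $a$* at fixed positions. A record has $n+1$ cells holding

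$$\big(v,\ J(v)\oplus y\oplus a\big),$$

with $v$ fresh and uniform.

In the parities of further residues, write a freshly veiled copy of $(S,J(0))$, choosing each residue uniformly subject to its parity. All remaining residues are uniform. The total number of pixels used by the records and this copy defines $d_0$.

For the veiling we use the DL example, representing $g^a \bmod p$ by the $2n$-bit integer $(g^a\bmod p)-1+(p-1)j$, with $j$ uniform in $\{0,\dots,\lfloor2^{2n}/(p-1)\rfloor-1\}$. The equal mixture of $V_0$ and $V_1$ is then within $2^{-n}$ of uniform. Hence each is classically indistinguishable from uniform bits.

**Part (a).** Fix the original labelled images. Replace all veiled strings by uniform bits, using DL. Then replace all values $J(v)$ by independent uniform bits, using the junta assumption. No efficient classical test notices either step, and all residues are now independent and uniform.

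**Part (b).** The learner reads the pixel parities and uses Shor's algorithm to obtain $(S,J(0))$.

Let $\epsilon$ be the largest integer below $\sigma/2$. Call a cell of the received image *quiet* if all its residues lie in $\{-\epsilon,\dots,\epsilon\}$ modulo $q$. The classifier $h_J$ looks for a record in which the cells indexed by $S$ and the last cell are all quiet. If it finds one of type $a$, it outputs $a\oplus J(0)$. If it finds none, it outputs 0.

Any record found gives the right answer. Under an attack of strength $\epsilon$, a quiet cell originally had residues in $\{-2\epsilon,\dots,2\epsilon\}$. This set excludes $\sigma$ modulo $q$, so the cell held the bit 0. In the record found, $v$ therefore vanishes on $S$, and $J(0)\oplus y\oplus a=0$.

It remains to show that such a record exists. A cell whose original residues are all zero is quiet under every attack of strength $\epsilon$. In a record of type $a=y\oplus J(0)$, the last bit is 0 whenever $v$ vanishes on $S$. So all $|S|+1$ relevant cells have zero residues with probability at least $q^{-q(t+1)}$. One of the $R$ independent records has this property, except with probability $e^{-n}$. This event does not depend on the attack, so $h_J$ is correct on the entire ball.

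**Part (c).** Suppose $h$ has the guarantee at an integer radius $\epsilon\ge\sigma/2$. Choose a processed image $x^0$ such that $h=0$ throughout its $\epsilon$-ball. Process $x^0$ with label 1 to obtain an image $x^1$ such that $h=1$ throughout its $\epsilon$-ball. Since $\|x^0-x^1\|_\infty\le\sigma\le2\epsilon$, the two balls share an integer point, a contradiction. ∎
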